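\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem~\ref{thm:branches}}
\newtheorem*{introB}{Corollary~\ref{cor:torus}}
\newtheorem*{introC}{Theorem~\ref{thm:many}}
\newtheorem*{introD}{Theorem~\ref{thm:44}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\CFL}{CFL}

\title{Torus Links, Annuli and Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

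\begin{abstract}
We use annuli in link exteriors to prove detection results for Khovanov homology. We show that Khovanov homology with $\Z/2$ coefficients detects the torus links $T(3,3n)$ for all $n\neq0$, and more generally the link of every plane curve singularity with three smooth branches. It also detects $T(4,4)$, and infinitely many prime links with any given number $\ell\geq 3$ of components. The annuli come from a rank inequality in unoriented link Floer homology which is almost sharp for these links.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology is a bigraded link invariant, introduced in~\cite{Kh}, which categorifies the Jones polynomial. It has been computed for many torus links, including all those on three strands~\cite{Tu2,Be,Sch}. This paper concerns the converse problem: must a link with the Khovanov homology of a torus link be that torus link? Links are oriented, and homology has coefficients in $\F=\Z/2$. We say that Khovanov homology \emph{detects} $T$ if every link $L$ with $\Kh(L)\cong\Kh(T)$ as bigraded vector spaces is isotopic to $T$. Detection over $\F$ implies detection over $\Z$, and detection of a link implies detection of its mirror.

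For $n\geq k\geq1$ let $L_{k,n}$ be the closure of the $3$-braid $(\sigma_1\sigma_2)^{3k}\sigma_1^{2(n-k)}$. It is the link of the singularity $y(y-x^n)(y+x^k)=0$, and every plane curve singularity with three branches, all smooth, has a link of this form~\cite{Wall}. Our principal theorem treats this whole family.

\begin{introA}
Khovanov homology detects $L_{k,n}$ for all $n\geq k\geq 1$.
\end{introA}

Two special cases are worth stating separately.

\begin{introB}
Khovanov homology detects:
\begin{enumerate}
\item the torus link $T(3,3n)$ for every $n\neq0$;
\item the link of the simple singularity $D_{2n+2}$ for every $n\geq1$.
\end{enumerate}
\end{introB}

The case of $T(3,3)$ is due to Xie--Zhang~\cite{XZ2}. To our knowledge it was the only torus link of braid index at least three known to be detected. Other links known to be detected include the unknot~\cite{KM}, the unlinks~\cite{HN,BaSe}, the Hopf links~\cite{BSX}, the trefoils~\cite{BS1}, the figure eight~\cite{BDLLS}, the cinquefoils~\cite{BHS}, $5_2$~\cite{BS2}, $T(2,4)$~\cite{XZ1}, $T(2,6)$~\cite{Ma}, $L7n1$~\cite{LXZ}, and the Whitehead link and $L7n2$~\cite{BD2}. These links are all thin or small, whereas the homology of $T(3,3n)$ occupies $|n|+2$ diagonals~\cite{Tu2}. An infinite family of closed $3$-braids is detected by annular Khovanov homology~\cite{Sa}, but there the braid axis is part of the data.

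The topological input is an idea of Binns--Dey~\cite{BD}, who used it to show that link Floer homology detects $T(n,nm)$. If link Floer homology is supported close to a hyperplane, then the Thurston norm degenerates, the exterior contains an annulus, and the link is a cable. The difficulty is that Khovanov homology has no Alexander gradings. Following~\cite{XZ1,XZ2,Ma}, we combine the Batson--Seed inequality with a rank bound for Floer homology. In place of the bound of Dowlin~\cite{Do} we use the finer one of Nahm~\cite{Na2}, whose Floer group retains the Alexander grading of one component. We prove a graded Batson--Seed type inequality for this group, which accounts for all but at most two of its generators. The remaining ambiguity is a permutation for each two-component sublink. The third derivative of the Jones polynomial forces each permutation to be the identity.

The method also applies with more components. Let $Y_{r,n}$ be the closure of the $2$-braid $\sigma^{2n}$ together with $r$ unlinked parallel copies of its axis, oriented so that the non-zero linking numbers are positive.

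\begin{introC}
For each $r\geq1$, Khovanov homology detects $Y_{r,n}$ for all sufficiently large $n$. In particular it detects infinitely many prime $\ell$-component links for every $\ell\geq3$.
\end{introC}

A variation of the argument reaches a torus link on four strands.

\begin{introD}
Khovanov homology detects $T(4,4)$.
\end{introD}

All of these proofs use only the Jones polynomial and the dimension of Khovanov homology in each homological grading.

Section~\ref{sec:prelim} collects background and proves two inequalities in link Floer homology. Section~\ref{sec:cables} contains the recognition theorem for cables on which everything else rests. Theorems~\ref{thm:branches}, \ref{thm:many} and~\ref{thm:44} are proved in Sections~\ref{sec:branches}, \ref{sec:many} and~\ref{sec:44} respectively.

\section{Preliminaries on Khovanov and Link Floer Homology}\label{sec:prelim}

Let $L=K_1\cup\dots\cup K_\ell$. Write $\beta_i(L)=\frac12\dim\Kh^i(L)$, where $i$ is the homological grading, and $\beta(L)=\sum_i\beta_i(L)$. These are the dimensions of reduced Khovanov homology, for any basepoint~\cite{Sh}. A \emph{bipartition} of $L$ is an unordered splitting $L=L'\cup L''$ into two sublinks, possibly empty, and its \emph{cut} is $\lk(L',L'')$. There are $2^{\ell-1}$ bipartitions. We use four facts.

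\begin{enumerate}
\item[(K1)] If $L'$ and $L''$ are non-empty, then $\beta(L)\geq2\beta(L')\beta(L'')$~\cite[Theorem 1.1]{BaSe}.
\item[(K2)] We have $\beta(L)\geq2^{\ell-1}$. If equality holds, then $L$ is a forest of unknots~\cite{KM,XZ1}, and hence an unlink if its linking numbers vanish.
\item[(K3)] $\Kh(L)$ carries a differential of homological degree one whose homology has two generators in degree $2\lk(L',L'')$ for each bipartition, and no others~\cite{Tu1}.
\item[(K4)] Let $D_0$ and $D_1$ be the oriented and unoriented resolutions of one crossing of a positive diagram $D$. Orient $D_1$, and let $c$ be its number of negative crossings. There is an exact sequence~\cite{Kh,Tu2}
\[\cdots\to\Kh^{i-c-1}(D_1)\to\Kh^i(D)\to\Kh^i(D_0)\to\Kh^{i-c}(D_1)\to\cdots.\]
\end{enumerate}

Let $\CFL(L)$ be the link Floer complex over $\F[U_1,V_1,\dots,U_\ell,V_\ell]$, defined with two basepoints $w_i,z_i$ on each component~\cite{OS,Ze}. It is free and finitely generated. Its differential preserves the Alexander gradings $A_1,\dots,A_\ell$, where $U_i$ lowers $A_i$ by one and $V_i$ raises it by one. There is also a grading $\delta$ in which the differential and all variables have degree $-1$. The following properties are standard.

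\begin{enumerate}
\item[(F1)] Multiplication by $U_iV_i$ is homotopic to multiplication by $U_jV_j$.
\item[(F2)] Exchanging every $U_i$ with $V_i$ and negating the Alexander gradings preserves the homotopy type.
\item[(F3)] Setting $U_j=1$, or $V_j=1$, gives a complex which is homotopy equivalent to $\CFL(L-K_j)$ over the variables with index $i\neq j$. The gradings $A_i$ are shifted by $\frac12\lk(K_i,K_j)$ in one case and by $-\frac12\lk(K_i,K_j)$ in the other. Here one basepoint on $K_j$ is erased, and the other is removed by destabilization~\cite[Propositions 6.5 and 7.1]{OS}.
\item[(F4)] In the gradings $A_i$ with $i\neq j$, the dimension of $\widehat{\HFL}(L)$ is at least twice that of $\widehat{\HFL}(L-K_j)$ shifted by $\frac12\lk(K_i,K_j)$~\cite[Proposition 7.1]{OS}.
\end{enumerate}

For a non-empty set $S\subset\{1,\dots,\ell\}$, let $C_S(L)$ be obtained from $\CFL(L)$ by setting $U_i=V_i=0$ for $i\in S$ and $U_j=V_j=u_j$ for $j\notin S$. By (F1) each $u_j^2$ acts as zero on its homology, which is therefore finite dimensional. This homology is graded by $(A_i)_{i\in S}$, and we let $P_S(L)$ be its Poincar\'e polynomial in variables $(x_i)_{i\in S}$. By (F2), $P_S(L)$ is \emph{symmetric}, meaning invariant under inverting all the variables. When $S$ consists of components called $K$, or $K$ and $K'$, we write $P_K$ and $P_{K,K'}$, with variables $x$ and $y$.

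Inequalities between polynomials are coefficientwise. We write $|f|$ for the polynomial whose coefficients are the absolute values of those of $f$, and $\|f\|$ for the sum of these. For a monomial $m$ and $p\geq1$ set
\[\br{m}=m^{1/2}+m^{-1/2},\qquad [p]_m=m^{(p-1)/2}+m^{(p-3)/2}+\dots+m^{-(p-1)/2}.\]

If $S$ contains every component, then the homology of $C_S(L)$ is $\widehat{\HFL}(L)$. If $S=\{K\}$, it is the reduced unoriented link Floer homology of $L$ marked at $K$~\cite{Na1}. Nahm's spectral sequence~\cite[Theorem 1.2 and Corollary 1.4]{Na2} gives
\begin{equation}\label{eq:nahm}
\|P_K(L)\|\leq\beta(L)\quad\text{for every component $K$ of $L$.}
\end{equation}

Part (2) of the next proposition is a Floer theoretic counterpart of (K1).

\begin{proposition}\label{prop:P}
Let $j\notin S$, and put $m=\prod_{i\in S}x_i^{\lk(K_i,K_j)}$. Then:
\begin{enumerate}
\item $P_{S\cup\{j\}}(L)|_{x_j=1}\leq2P_S(L)$;
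\item $P_S(L)=\br{m}P_S(L-K_j)+2E$, where $E$ has non-negative integer coefficients.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the long exact sequence for $C_{S\cup\{j\}}(L)=C_S(L)/u_j$.

For (2), make all the substitutions defining $C_S(L)$ except the one on $U=U_j$ and $V=V_j$. Fix a value of $(A_i)_{i\in S}$, let $D$ be the corresponding summand, and let $H$ be its homology. By (F1), $H$ is a finitely generated module over $\F[U,V]/(UV)$. Put $\tau=U+V$. Since $U^2=\tau U$ on $H$, it is a finitely generated graded $\F[\tau]$-module. It is therefore a sum of $\rho$ free summands and $e$ summands of the form $\F[\tau]/\tau^a$. The complex $D$ is free over $\F[\tau]$, and $D/\tau$ is the chosen summand of $C_S(L)$. The homology of this summand thus has dimension $\rho+2e$.

Inverting $\tau$ turns $\F[U,V]/(UV)$ into $\F[U^{\pm1}]\times\F[V^{\pm1}]$. So $\rho$ is the sum of the ranks of $H[U^{-1}]$ over $\F[U^{\pm1}]$ and of $H[V^{-1}]$ over $\F[V^{\pm1}]$. These modules are $\delta$-graded, hence free, so their ranks are the dimensions of the homologies of $D/(U-1)$ and $D/(V-1)$. By (F3), $\rho$ is the relevant coefficient of $\br{m}P_S(L-K_j)$.
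\end{proof}

For a two-component link $J=K\cup K'$, let $\Delta_J(x,y)$ be the symmetrized Alexander polynomial in Conway's normalization, so that $\Delta_J(1,1)=\lk(K,K')$. The graded Euler characteristic of $\widehat{\HFL}(J)$ is $\pm(x^{1/2}-x^{-1/2})(y^{1/2}-y^{-1/2})\Delta_J$~\cite{OS}. The norm of this product was used as a rank bound in~\cite{XZ1,XZ2}. We need a bound which is not affected by cancellation in the product. It comes from basepoint operators with twisted coefficients, like those of Baldwin--Levine~\cite{BL}.

\begin{proposition}\label{prop:twisted}
We have $P_{K,K'}(J)\geq\br{x}\br{y}|\Delta_J|$. Consequently $\beta(J)\geq2|\lk(K,K')|$.
\end{proposition}

\begin{proof}
Take an admissible diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w_1,z_1,w_2,z_2)$ for $J$. Let $\mathcal A_i$ and $\mathcal B_i$ be the components of $\Sigma-\boldsymbol\alpha$ and $\Sigma-\boldsymbol\beta$ containing $w_i$ and $z_i$. The periodic domain $\mathcal A_1-\mathcal B_1$ is non-zero, so by admissibility there is a point $q\in\mathcal A_1\cap\mathcal B_2$. Define $\partial_t$ by giving each disk $\phi$ the additional weight $t^{n_q(\phi)}$. The only contributions to $\partial_t^2$ which do not cancel are boundary degenerations. Each of the four domains $\mathcal A_i,\mathcal B_i$ contributes once~\cite[Lemma 4.3 and Theorem 5.5]{OS}, so
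\[\partial_t^2=(1+t)(U_1V_1+U_2V_2).\]

Let $H$ be the homology over $\F(t)$ of the constant term of $\partial_t$. The coefficients of $U_i$ and $V_i$ in $\partial_t$ induce operators $\Phi_i$ and $\Psi_i$ on $H$. The quadratic terms of the displayed equation show that
\[\Phi_i^2=\Psi_i^2=0,\qquad \Phi_i\Psi_i+\Psi_i\Phi_i=1+t,\]
and that operators with different indices commute. Hence, with $N=\ker\Phi_1\cap\ker\Phi_2$,
\[H=N\oplus\Psi_1N\oplus\Psi_2N\oplus\Psi_1\Psi_2N,\]
and each summand is a copy of $N$. The operator $\Psi_i$ lowers $A_i$ by one and changes the parity of the Maslov grading. As $H$ and $\widehat{\HFL}(J)$ have the same Euler characteristic, that of $N$ is $\pm(xy)^{1/2}\Delta_J$. So the Poincar\'e polynomial of $H$ is at least $\br{x}\br{y}|\Delta_J|$. Specializing to $t=1$ gives $\widehat{\HFL}(J)$, and can only increase the dimension in each grading.

Finally, \eqref{eq:nahm} and Proposition~\ref{prop:P}(1) give $2\beta(J)\geq\|P_{K,K'}(J)\|\geq4\|\Delta_J\|\geq4|\lk(K,K')|$.
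\end{proof}

\section{Khovanov homology and cables of unknots}\label{sec:cables}

Fix positive integers $n,k_1,\dots,k_r$ with $r\geq1$. Form the connected sum of the links $T(2,2k_1),\dots,T(2,2k_r)$, all along one component $K$, and call the other components $C_1,\dots,C_r$. Let $M(n;k_1,\dots,k_r)$ be obtained by adding an $n$-framed parallel copy $K'$ of $K$. Its linking numbers are
\[\lk(K,K')=n,\qquad\lk(K,C_i)=\lk(K',C_i)=k_i,\qquad\lk(C_i,C_j)=0.\]
We have $L_{k,n}=M(n;k)$ and $Y_{r,n}=M(n;1,\dots,1)$. Write the Jones polynomial as $V_L(e^h)=\sum_iv_i(L)h^i$, and put
\[Q(x)=\br{x}[n]_x\prod_{i=1}^r\br{x^{k_i}},\qquad\text{so that }\|Q\|=2^{r+1}n.\]

\begin{theorem}\label{thm:rigid}
Suppose that $L=K\cup K'\cup C_1\cup\dots\cup C_r$ has the same linking numbers, and the same $v_2$ and $v_3$, as $M=M(n;k_1,\dots,k_r)$. Suppose also that $\beta(L)\leq2^{r+1}n+2$. Then:
\begin{enumerate}
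\item $C=C_1\cup\dots\cup C_r$ is an unlink, and $K\cup C_i$ is $T(2,2k_i)$ for each $i$;
\item $K'$ is the $n$-framed parallel copy of $K$ in the complement of $C$;
\item $P_K(L)$ equals $Q$ or $Q+2$.
\end{enumerate}
In particular, if $r=1$ then $L$ is isotopic to $M$.
\end{theorem}

The proof has three stages. The rank hypothesis first constrains the two-component sublinks. The Jones polynomial then identifies them. Finally, the two-component sublink $K\cup K'$ controls the support of $\widehat{\HFL}(L)$, which yields the annulus. We prepare the last stage first. The following is the argument of Binns--Dey~\cite[Section 3]{BD}, adapted to a single pair of components.

\begin{proposition}\label{prop:annulus}
Let $L$ be a link in which every component has non-zero linking number with some other component. Let $K$ and $K'$ be components with $\lk(K,K'')=\lk(K',K'')$ for every other component $K''$. If $\widehat{\HFL}(L)$ is supported in gradings with $|A_K-A_{K'}|\leq1$, then $K'$ is a parallel copy of $K$ in the complement of the other components.
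\end{proposition}

\begin{proof}
Let $X$ be the exterior of $L$, with boundary tori $T_i$, meridians $\mu_i$ and longitudes $\lambda_i$. Since $L$ has no split unknotted component, \cite[Theorem 1.1]{OSnorm} says that the Thurston norm of $\eta\in H^1(X)$ is
\[2\max\{|\eta(s)|:\widehat{\HFL}(L,s)\neq0\}-\sum_i|\eta(\mu_i)|.\]
Let $\eta$ take the values $1$ and $-1$ on the meridians of $K$ and $K'$, and vanish on the other meridians. Then $\eta$ has norm zero, so it is dual to a surface all of whose components have non-negative Euler characteristic.

A surface dual to a class with values $m_i$ on the meridians meets $T_i$ in the homology class $m_i\lambda_i-\sum_{j\neq i}m_j\lk(K_i,K_j)\mu_i$. If the $m_i$ are not all zero, then by the hypothesis on linking numbers this is non-zero for at least two values of $i$. So, after discarding null-homologous components, $\eta$ is dual to a union of annuli, each with essential boundary curves on two different tori. Choose such a union with as few annuli as possible.

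If some torus carried oppositely oriented boundary curves, it would carry an adjacent pair of them. These belong to different annuli. Joining them along the torus and pushing the result into $X$ replaces the two annuli by one. The new annulus either joins two different tori or is null-homologous, and both cases contradict minimality. So the curves on each torus are coherently oriented.

The boundary class is $\lambda+\lk(K,K')\mu$ on the torus of $K$, is $-\lambda-\lk(K,K')\mu$ on the torus of $K'$, and is zero on the others. Hence there is exactly one annulus, and it extends to an annulus bounded by $K\cup-K'$.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $L=K\cup K'\cup C_1\cup\dots\cup C_r$ satisfy $\lk(K,C_i)=\lk(K',C_i)=k_i\geq 1$, and suppose that $P_{K,K'}(K\cup K')=\br{x}\br{y}[n]_{xy}$. If $P_K(L)$ and $P_{K'}(L)$ agree with $Q$ in all degrees $s$ with $|s|>\frac12$, then $K'$ is a parallel copy of $K$ in the complement of the $C_i$.
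\end{lemma}

\begin{proof}
Applying Proposition~\ref{prop:P}(2) to each $C_i$ gives
\[P_{K,K'}(L)=\br{x}\br{y}[n]_{xy}\prod_i\br{(xy)^{k_i}}+R(x,y),\qquad R\geq0.\]
Setting $y=1$, Proposition~\ref{prop:P}(1) gives $2Q(x)+R(x,1)\leq2P_K(L)$. So every monomial $x^ay^b$ of $R$ has $|a|\leq\frac12$, and in the same way $|b|\leq\frac12$. Thus every monomial of $P_{K,K'}(L)$ has $|a-b|\leq1$. By Proposition~\ref{prop:P}(1) the same bound holds on the support of $\widehat{\HFL}(L)$, and Proposition~\ref{prop:annulus} applies.
\end{proof}

We turn to the two-component sublinks. Let $c_i$ denote the coefficient of $z^i$ in the Conway polynomial. Recall that $c_3(T(2,2p))=(p^3-p)/6$.

\begin{lemma}\label{lem:tight}
Let $J=K\cup K'$ have linking number $p\geq1$, and suppose $\|P_K(J)\|\leq2p+1$.
\begin{enumerate}
\item $\Delta_J$ is a sum of $p$ monomials, $P_{K,K'}(J)=\br{x}\br{y}\Delta_J$, and $P_K(J)=\br{x}\Delta_J(x,1)$.
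\item Each component has $c_2\geq0$, with equality only if it is unknotted.
\item If both components are unknotted, then $P_K(J)=\br{x}[p]_x$ and $c_3(J)\leq(p^3-p)/6$. Equality holds only if $\Delta_J=[p]_{xy}$, and in that case $J$ is $T(2,2p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:P}(2) the number $\|P_K(J)\|$ is even. Propositions~\ref{prop:P}(1) and~\ref{prop:twisted} now give
\[4p\geq2\|P_K(J)\|\geq\|P_{K,K'}(J)\|\geq4\|\Delta_J\|\geq4\Delta_J(1,1)=4p.\]
Equality holds throughout, which proves (1). Write $\Delta_J=\sum_{j=1}^px^{a_j}y^{b_j}$. By symmetry $\sum a_j=\sum b_j=0$.

The Torres formula~\cite{To} states that $\sum_jx^{a_j}=[p]_x\Delta_K(x)$. Modulo $x^p-1$ the right side is $[p]_x$, so the $a_j$ are distinct. Put $x=e^h$ and compare coefficients of $h^2$, using $\Delta_K(e^h)=1+c_2(K)h^2+\cdots$. This gives
\[\sum_ja_j^2=\frac{p^3-p}{12}+2p\,c_2(K).\]
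The $a_j$ are distinct, differ by integers and have sum zero. Hence
\[\sum_ja_j^2=\frac1p\sum_{i<j}(a_i-a_j)^2\geq\frac{p^3-p}{12},\]
with equality exactly when they are consecutive. So $c_2(K)\geq0$, and equality implies $\Delta_J(x,1)=[p]_x$. In that case $\widehat{\HFL}(J)$ vanishes for $A_K>p/2$ by (1). By (F4) the knot Floer homology of $K$ vanishes in positive Alexander gradings, so $K$ is unknotted~\cite{OSgenus}. The same argument applies to $K'$, proving (2).

Suppose both components are unknotted. Then $\Delta_J(x,1)=[p]_x$, which gives the formula for $P_K(J)$. The Conway polynomial of $J$ is $z\Delta_J(e^h,e^h)$, where $z=2\sinh(h/2)$. Therefore
\[c_3(J)=\frac12\sum_j(a_j+b_j)^2=\frac{p^3-p}{6}-\frac12\sum_j(a_j-b_j)^2.\]
This proves the inequality, and shows that equality forces $\Delta_J=[p]_{xy}$. Then (1) and Proposition~\ref{prop:annulus} show that $K'$ is a parallel copy of the unknot $K$, so $J$ is $T(2,2p)$.
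\end{proof}

Formulas for the low order derivatives of the Jones polynomial go back to Murakami~\cite{Mu} and Miyazawa~\cite{Mi}. We prove the form that we need.

\begin{lemma}\label{lem:jones}
For $L=K_1\cup\dots\cup K_\ell$ we have $v_0(L)=(-2)^{\ell-1}$ and $v_1(L)=\frac32(-2)^{\ell-1}\sum_{i<j}\lk(K_i,K_j)$. Moreover:
\begin{enumerate}
\item $v_2(L)+3(-2)^{\ell-1}\sum_ic_2(K_i)$ depends only on the linking numbers;
\item among links with unknotted components, $v_3(L)+3(-2)^{\ell-2}\sum_{i<j}c_3(K_i\cup K_j)$ depends only on the linking numbers.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of $v_0$ is classical. Consider a skein triple at a crossing between different components $K_i$ and $K_j$. The link $L_0$ has $\ell-1$ components, one of which is a new knot $K_0$, and its linking numbers are determined by those of $L_-$. The skein relation reads
\begin{equation}\label{eq:skein}
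V_{L_+}=e^{2h}V_{L_-}+2e^h\sinh(h/2)V_{L_0}.
\end{equation}
Such crossing changes turn $L$ into the split union of its components, whose Jones polynomial is $(-2\cosh(h/2))^{\ell-1}\prod_iV_{K_i}$. Also $V_K(e^h)=1-3c_2(K)h^2+O(h^3)$ for a knot $K$. Since~\eqref{eq:skein} gives $v_1(L_+)-v_1(L_-)=\frac32(-2)^{\ell-1}$, the formula for $v_1$ follows.

Let $G$ be the quantity in (1) or (2). We claim that $G(L_+)-G(L_-)$ depends only on $i$, $j$ and the linking numbers of $L_-$. In case (1), this is clear from~\eqref{eq:skein} and the formulas for $v_0$ and $v_1$. In case (2), we may use (1). Up to terms determined by linking numbers, \eqref{eq:skein} then gives
\[v_3(L_+)-v_3(L_-)=v_2(L_0)=-3(-2)^{\ell-2}c_2(K_0).\]
By the Conway skein relation $c_3(K_i\cup K_j)$ increases by $c_2(K_0)$, and the other two-component sublinks do not change. This proves the claim.

Let $B(L)$ be the closure of the pure braid $\prod_{i<j}A_{ij}^{\lk(K_i,K_j)}$, where the $A_{ij}$ are the standard generators taken in a fixed order. The links $B(L_+)$ and $B(L_-)$ differ by one crossing change between the $i$th and $j$th components. By the claim, $G(L)-G(B(L))$ is unchanged by crossing changes between different components. It vanishes when $L$ is the split union of its components, so it always vanishes.
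\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By (K1) and Proposition~\ref{prop:twisted} we have $\beta(L)\geq4n\beta(C)$. Hence $\beta(C)\leq2^{r-1}$, and $C$ is an unlink by (K2).

By~\eqref{eq:nahm} and Proposition~\ref{prop:P}(2) we have $2^r\|P_K(K\cup K')\|\leq2^{r+1}n+2$. So Lemma~\ref{lem:tight} applies to $K\cup K'$, with either component marked. All components of $M$ are unknotted, so Lemma~\ref{lem:jones}(1) gives $c_2(K)+c_2(K')=0$. By Lemma~\ref{lem:tight}, $K$ and $K'$ are unknotted and $P_K(K\cup K')=\br{x}[n]_x$.

Proposition~\ref{prop:P}(2) now gives $P_K(L)=Q+2E$ with $E\geq0$. By~\eqref{eq:nahm} we have $\|E\|\leq1$. As $E$ is symmetric, it is the constant $0$ or $1$. This proves (3), and the same holds for $P_{K'}(L)$.

Next let $L_i=K\cup K'\cup C_i$. Removing the other $C_j$ shows that $\|P_K(L_i)\|\leq2^{1-r}\beta(L)\leq4n+2$. So the argument just given shows that $P_K(L_i)$ agrees with $\br{x^{k_i}}\br{x}[n]_x$ in non-zero degrees. Removing $K'$ instead gives
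\[P_K(L_i)\geq x^{n/2}P_K(K\cup C_i).\]
The polynomial $\br{x}[n]_x$ has coefficients $1,2,\dots,2,1$, in degrees from $-n/2$ to $n/2$. For $s\geq0$, the coefficient of $x^s$ in $P_K(K\cup C_i)$ is therefore at most the coefficient of $x^{s+(n-k_i)/2}$ in $\br{x}[n]_x$. This is at most $2$ if $s<k_i/2$, at most $1$ if $s=k_i/2$, and zero if $s>k_i/2$. By symmetry $P_K(K\cup C_i)\leq\br{x}[k_i]_x$, and so $\|P_K(K\cup C_i)\|\leq2k_i$. Thus Lemma~\ref{lem:tight} applies to $K\cup C_i$, and likewise to $K'\cup C_i$.

By Lemma~\ref{lem:tight}(3), each of $K\cup K'$, $K\cup C_i$ and $K'\cup C_i$ has $c_3$ at most that of the corresponding sublink of $M$. The sublinks $C_i\cup C_j$ are unlinks in both $L$ and $M$. Lemma~\ref{lem:jones}(2) says that the sum of $c_3$ over all two-component sublinks is the same for $L$ and $M$. So all these inequalities are equalities. Hence $K\cup C_i$ is $T(2,2k_i)$, which completes the proof of (1), and $P_{K,K'}(K\cup K')=\br{x}\br{y}[n]_{xy}$. Lemma~\ref{lem:excess} now gives (2), the framing being $\lk(K,K')=n$.
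\end{proof}

\section{Khovanov homology and singularities with three smooth branches}\label{sec:branches}

\begin{theorem}\label{thm:branches}
Khovanov homology detects $L_{k,n}$ for all $n\geq k\geq 1$.
\end{theorem}

Since $L_{n,n}=T(3,3n)$, and $L_{1,n}$ is the link of the $D_{2n+2}$ singularity, this theorem and its mirror version give:

\begin{corollary}\label{cor:torus}
Khovanov homology detects:
\begin{enumerate}
\item the torus link $T(3,3n)$ for every $n\neq0$;
\item the link of the simple singularity $D_{2n+2}$ for every $n\geq1$.
\end{enumerate}
\end{corollary}

To apply Theorem~\ref{thm:rigid} we need to bound $\beta(L_{k,n})$, and to recover the linking numbers from Khovanov homology. For odd $j$ put $\chi_j(L)=\sum_{i\leq j}(-1)^i\beta_i(L)$, and let $N_j(L)$ be the number of bipartitions with $2\lk(L',L'')\leq j$. The homology in (K3) lies in even degrees. So $2N_j(L)-2\chi_j(L)$ is the rank of the differential out of degree $j$. In particular
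\begin{equation}\label{eq:chi}
\chi_j(L)\leq N_j(L),
\end{equation}
and both sides equal $2^{\ell-1}$ if $\Kh(L)$ vanishes in degrees above $j$.

\begin{lemma}\label{lem:cuts}
Suppose $\chi_j(T)\geq N_j(T)$ for all odd $j$, and $\Kh(L)\cong\Kh(T)$. Then $L$ and $T$ have the same number of components and the same multiset of cuts.
\end{lemma}

\begin{proof}
The links have the same Jones polynomial. By Lemma~\ref{lem:jones} they have the same number of components and the same total linking number. The average cut is half the total linking number, so the cuts of $L$ and of $T$ have the same sum. By~\eqref{eq:chi}, $N_j(L)\geq N_j(T)$ for all odd $j$. Listing the cuts in increasing order, each cut of $L$ is therefore at most the corresponding cut of $T$. As the sums agree, so do the lists.
\end{proof}

\begin{lemma}\label{lem:model}
We have $\beta(L_{k,n})\leq4n+2$, and $\chi_j(L_{k,n})\geq N_j(L_{k,n})$ for all odd $j$.
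\end{lemma}

\begin{proof}
Let $T_p$ be the closure of $(\sigma_1\sigma_2)^{3k}\sigma_1^p$, so that $L_{k,n}=T_{2(n-k)}$. For $T_0=T(3,3k)$ it is known that
\[\beta_0=1,\qquad\beta_i=1\ \text{ for }2\leq i\leq4k-1,\qquad\beta_{4k}=3,\]
and that all other $\beta_i$ vanish; see~\cite{Be} or~\cite[Theorem 5.3]{Sch}. In particular $\beta(T_0)=4k+2$.

Apply (K4) to the last crossing of $T_p$. The unoriented resolution is a two-component unlink, which has $\beta=\beta_0=2$. In it the first two strands are oppositely oriented. They cross each other negatively $2k+p-1$ times, and they cross the third strand negatively $2k$ times. So $c+1=4k+p$. It follows that $\beta(T_p)\leq\beta(T_{p-1})+2$, which gives the first statement. It also follows that $\Kh^i(T_p)=0$ for $i>4k+p$, and that the map $\Kh^i(T_p)\to\Kh^i(T_{p-1})$ is bijective for $i\leq4k+p-2$ and injective for $i=4k+p-1$.

The cuts of $L_{k,n}$ are $0$, $2k$, $k+n$ and $k+n$. Let $j$ be odd. If $j<4k$, then $\chi_j(L_{k,n})=\chi_j(T_0)$, which is $0$ for $j<0$ and $1$ for $j>0$. This equals $N_j$. If $j>2(k+n)$, then $\chi_j=N_j=4$.

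Otherwise $j=4k+p$ with $p$ odd and $0<p<2(n-k)$, and $N_j=2$. The link $T_p$ has two components and no homology above degree $j$, so $\chi_j(T_p)=2$. Adding further crossings does not change $\beta_i$ for $i<j$, and does not increase $\beta_j$. As $j$ is odd, $\chi_j(L_{k,n})\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
Suppose $\Kh(L)\cong\Kh(L_{k,n})$. By Lemmas~\ref{lem:cuts} and~\ref{lem:model}, $L$ has three components and its cuts are $0,2k,k+n,k+n$. The three non-trivial cuts are the pairwise sums of the three linking numbers, so the linking numbers are $k,k,n$. The Jones polynomials of $L$ and $L_{k,n}$ agree, and $\beta(L)\leq4n+2$. Theorem~\ref{thm:rigid} with $r=1$ shows that $L$ is isotopic to $L_{k,n}$.
\end{proof}

\section{Links with many components and Khovanov homology}\label{sec:many}

\begin{theorem}\label{thm:many}
For each $r\geq1$, Khovanov homology detects $Y_{r,n}$ for all sufficiently large $n$. In particular it detects infinitely many prime $\ell$-component links for every $\ell\geq3$.
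\end{theorem}

We compute the Khovanov homology of $Y_{r,n}$ and recover the linking numbers from it. Theorem~\ref{thm:rigid} then reduces the problem to recognizing a trivial braid. Set $Y_{0,n}=T(2,2n)$. The first step is a routine application of Bar-Natan's algorithm~\cite{BN}.

\begin{lemma}\label{lem:ring}
For $n>r\geq1$ we have $\beta_i(Y_{r,n})=\beta_i(Y_{r-1,n+1})+\beta_{i-4}(Y_{r-1,n-1})$. Consequently $\beta(Y_{r,n})=2^{r+1}n$, and $\chi_j(Y_{r,n})=N_j(Y_{r,n})$ for all odd $j$.
\end{lemma}

\begin{proof}
We work with dotted cobordisms over $\F$ and ignore the quantum grading. Let $\iota$ be the identity tangle on two strands and $e$ the cup-cap tangle. Let $s$ denote a saddle, and let $d\colon e\to e$ be the sum of the two dotted identity cobordisms. The complexes of $\sigma^2$ and $\sigma^{-2}$ are equivalent to
\[\iota\xrightarrow{s}e\xrightarrow{d}e\qquad\text{and}\qquad e\xrightarrow{d}e\xrightarrow{s}\iota,\]
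with $\iota$ in degree zero. Two strands encircled by one axis form the $(2,-2)$ pretzel tangle, in which $\sigma^2$ and $\sigma^{-2}$ are joined side by side. With our orientation its four crossings are positive. Its complex is thus equivalent to the following, with the upper left corner in degree zero:
\[\begin{array}{ccccc}
\iota&\xrightarrow{\ 0\ }&\iota&\xrightarrow{\ \mathrm{split}\ }&\iota\sqcup\bigcirc\\
\downarrow{\scriptstyle s}&&\downarrow{\scriptstyle s}&&\downarrow{\scriptstyle\mathrm{merge}}\\
e&\xrightarrow{\ d\ }&e&\xrightarrow{\ s\ }&\iota\\
\downarrow{\scriptstyle d}&&\downarrow{\scriptstyle d}&&\downarrow{\scriptstyle0}\\
e&\xrightarrow{\ d\ }&e&\xrightarrow{\ s\ }&\iota
\end{array}\]
Deloop $\iota\sqcup\bigcirc$ into two copies of $\iota$. The split map has an identity component to one copy, and the merge map has an identity component from the other. Cancel both. No new arrows appear, because no other arrow enters or leaves the upper right corner. What remains is
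\[\iota\xrightarrow{s}e\xrightarrow{(d,d)}e\oplus e\xrightarrow{d+d}e\xrightarrow{s}\iota.\]
Using the diagonal copy of $e$ as one summand of the middle term splits this into the complex of $\sigma^2$ and the complex of $\sigma^{-2}$ shifted by four. This proves the recursion. Iterating it gives
\[\beta_i(Y_{r,n})=\sum_{a=0}^r\binom ra\beta_{i-4a}\bigl(T(2,2(n+r-2a))\bigr).\]

For $p\geq1$ the link $T(2,2p)$ has $\beta_i=1$ for $i=0,2,3,\dots,2p$, and $\beta_i=0$ otherwise. So $\beta(Y_{r,n})=2^{r+1}n$. The term indexed by $a$ contributes $\binom ra$ to $\chi_j$ if $j>4a$, and a further $\binom ra$ if $j>2(n+r)$. The cuts of $Y_{r,n}$ are $2a$ with multiplicity $\binom ra$, and $n+r$ with multiplicity $2^r$. Hence $\chi_j=N_j$.
\end{proof}

\begin{lemma}\label{lem:linking}
Fix $r$. If $n$ is sufficiently large, then every link $L$ with $\Kh(L)\cong\Kh(Y_{r,n})$ has the same linking numbers as $Y_{r,n}$, for some ordering of its components.
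\end{lemma}

\begin{proof}
Suppose there are counterexamples for arbitrarily large $n$. By Lemmas~\ref{lem:cuts} and~\ref{lem:ring}, each has $\ell=r+2$ components, has the same cuts as $Y_{r,n}$, and has $\beta=2^{\ell-1}n$. Regard its linking numbers as weights $w_{ab}$ on the edges of a complete graph. By (K1) and Proposition~\ref{prop:twisted} we have $|w_{ab}|\leq n$, and $|w_{ab}w_{cd}|\leq n$ when the edges $ab$ and $cd$ are disjoint.

Pass to a subsequence along which $w/n$ converges, say to $w^*$. Half the cuts of $w^*$ are $0$ and half are $1$. The support of $w^*$ contains no two disjoint edges, so it is a star or a triangle. A star with at least two edges has at least three distinct cuts. A triangle with weights $a,b,c$ has the cuts $0,a+b,a+c,b+c$ equally often. We would then have, say, $a+b=0$ and $a+c=b+c$, forcing $a=b=0$. So the support is a single edge, of weight one. Call its ends $K$ and $K'$, and call the other components $C_i$.

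For large $n$ in the subsequence, the bipartitions separating $K$ from $K'$ are exactly those with cut $n+r$. Record the side containing $C_i$ by $\epsilon_i=\pm1$, with $+1$ for the side of $K$. Up to an additive constant, the cut of such a bipartition is
\[-\frac12\sum_i\epsilon_i\bigl(\lk(K,C_i)-\lk(K',C_i)\bigr)-\frac12\sum_{i<j}\epsilon_i\epsilon_j\lk(C_i,C_j).\]
As this is constant, $\lk(C_i,C_j)=0$, and $\lk(K,C_i)$ and $\lk(K',C_i)$ have a common value $k_i$. The remaining cuts are the numbers $2\sum_{i\in I}k_i$ for $I\subset\{1,\dots,r\}$. They are non-negative, only one of them is zero, and the largest is $2r$. So every $k_i$ is $1$, and then $\lk(K,K')=n$. This contradicts the choice of the links.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Suppose $\Kh(L)\cong\Kh(Y_{r,n})$ with $n$ large. By Lemmas~\ref{lem:ring} and~\ref{lem:linking}, Theorem~\ref{thm:rigid} applies with every $k_i=1$. So $C$ is an unlink, $K$ is an unknot, and $K'$ is its $n$-framed parallel copy. It remains to show that $C$ consists of $r$ meridians of $K$.

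The top term of $P_K(L)$ is $x^{(n+r)/2}$, with coefficient one. Since $P_K(L)\geq x^{n/2}P_K(K\cup C)$, the polynomial $P_K(K\cup C)$ has no terms of degree above $r/2$, and has coefficient at most one in that degree. By Proposition~\ref{prop:P}(1), $\widehat{\HFL}(K\cup C)$ vanishes for $A_K>r/2$ and has dimension at most $2^r$ for $A_K=r/2$. By (F4) this dimension is exactly $2^r$.

Martin showed that if a link has $r+1$ components and irreducible exterior, $K$ is an unknotted component, and the top non-zero $A_K$ grading has dimension $2^r$, then the other components form a closed braid with axis $K$~\cite[Proposition 1]{Ma}. Our exterior is irreducible because $\lk(K,C_i)=1$ for all $i$. So $C$ is the closure of a pure braid $b$ on $r$ strands with axis $K$. The group $\langle g_1,\dots,g_r\mid g_i=b(g_i)\rangle$ of the unlink $C$ is free of rank $r$. Free groups are Hopfian, so $b$ acts trivially on the free group, and $b=1$ by Artin's theorem. Thus $L$ is isotopic to $Y_{r,n}$.

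Finally, the graph of non-zero linking numbers of $Y_{r,n}$ is connected, and it stays connected when any vertex is deleted. So the link is non-split, and any sphere meeting it in two points has only a single arc on one side. That arc is trivial because all components are unknotted. Hence $Y_{r,n}$ is prime.
\end{proof}

\section{A detection result for $T(4,4)$}\label{sec:44}

\begin{theorem}\label{thm:44}
Khovanov homology detects $T(4,4)$.
\end{theorem}

Theorem~\ref{thm:rigid} does not apply directly here. We use it to identify the three-component sublinks, and then return to Lemma~\ref{lem:excess}.

\begin{lemma}\label{lem:12}
We have $\beta(T(4,4))\leq12$.
\end{lemma}

\begin{proof}
Let $D_i$ be the closure of $(\sigma_1\sigma_2\sigma_3)^3\sigma_1\cdots\sigma_i$. Then $D_3=T(4,4)$, and $D_0=T(3,4)$ has $\beta=5$~\cite{Be,Sch}. The unoriented resolution of the last crossing of $D_i$ is the closure of a full twist times $\sigma_3^{-1}\cdots\sigma_{i+1}^{-1}e_i$, where $e_i$ is the cup-cap tangle. Sliding the cap around the closure and through the full twist leaves a full twist on two strands. For $i=1,2,3$ we obtain the closures of $\sigma^2\sigma^{-1}$, of $\sigma^2$, and of $\sigma^2$ with a split circle. These have $\beta=1,2,4$. By (K4), $\beta(T(4,4))\leq5+1+2+4$.
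\end{proof}

The first assertion of the next lemma also follows from the classification in~\cite{XZ2}.

\begin{lemma}\label{lem:33}
Let $J$ be a three-component link with $\beta(J)\leq6$ and all linking numbers equal to one. Then $J$ is $T(3,3)$, and $P_K(J)=\br{x}^2+2$ for each component $K$.
\end{lemma}

\begin{proof}
By (K1) and Proposition~\ref{prop:twisted}, each component has $\beta=1$ and each two-component sublink has $\beta\leq3$. So the components are unknotted by (K2). By~\eqref{eq:nahm} and Lemma~\ref{lem:tight}(1), the two-component sublinks have $\Delta=1$, and hence $c_3=0$. Lemma~\ref{lem:jones} shows that $J$ has the same $v_2$ and $v_3$ as $T(3,3)=M(1;1)$. By Theorem~\ref{thm:rigid}, $J$ is $T(3,3)$ and $P_K(J)$ is $\br{x}^2$ or $\br{x}^2+2$. Now $\widehat{\HFL}(T(3,3))$ has dimension $18$~\cite{Li,BM}. Proposition~\ref{prop:P}(1) gives $4\|P_K(J)\|\geq18$, which excludes the first possibility.
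\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:44}]
Suppose $\Kh(L)\cong\Kh(T(4,4))$. By Lemma~\ref{lem:jones}, $L$ has four components and its six linking numbers sum to six. By (K1), Proposition~\ref{prop:twisted} and Lemma~\ref{lem:12}, each linking number $w$ satisfies $8|w|\leq12$. So they all equal one. By (K1) every three-component sublink has $\beta\leq6$, and is therefore $T(3,3)$ by Lemma~\ref{lem:33}.

For any component $K$, Proposition~\ref{prop:P}(2) gives $P_K(L)\geq\br{x}(\br{x}^2+2)$. The right side has norm $12$, so equality holds by~\eqref{eq:nahm}. Thus $P_K(L)$ agrees with $\br{x}^3$ outside degrees $\pm\frac12$. Choose two components $K$ and $K'$. They form a Hopf link, so $P_{K,K'}(K\cup K')=\br{x}\br{y}$. Lemma~\ref{lem:excess}, with $n=k_1=k_2=1$, shows that $K'$ is the $1$-framed parallel copy of $K$. Hence $L$ is obtained from $T(3,3)$ by doubling one component with framing one, and this link is $T(4,4)$.
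\end{proof}

\begin{remark}
Each of our proofs needs $\beta$ to be very close to the lower bound given by Proposition~\ref{prop:P}(2). We do not know whether Khovanov homology detects $T(4,8)$ or $T(5,5)$, and the method says nothing about torus knots.
\end{remark}

\end{document}
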